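\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\eq#1{eq.~(\ref{#1})}
\def\Pe{P_{\bar e}}

\title{A Bound on Low-energy Anti-neutrinos from the Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that Majorana neutrinos could reveal themselves
through a solar $\bar\nu_e$ flux which is large at low energies and
invisible at high ones. We show that this cannot happen in a random
magnetic field which is isotropic, or is a superposition of arbitrarily
sheared or stretched isotropic fields. In the three-flavour rate
equations, the $\bar\nu_e$ appearance probability below 1.8 MeV is at
most a known multiple of that of $^8$B neutrinos, whatever the magnetic
moments and the strength, spectrum and helicity of the field. For such
fields the KamLAND data imply $\Pe<2.3\times10^{-4}$ for the $^7$Be
line, 600 times below the BOREXINO limit, and $\Pe<3\times10^{-4}$ at
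all energies below 1.8 MeV. An explicit example shows that some
condition on the geometry of the field is necessary.
\end{abstract}

It is still not known whether neutrinos are their own anti-particles,
and the Sun offers one way to find out. A Majorana transition moment in
the solar magnetic field turns neutrinos into anti-neutrinos \cite{SFP},
so that a $\bar\nu_e$ component in the flux would signal the violation
of lepton number. Semikoz, Pastor and Valle \cite{SPV} pointed out that
below the 1.8 MeV threshold of $\bar\nu_e+p\to n+e^+$ this component can
be recognized from the slope of the electron recoil spectrum. They also
argued that it may be large there while escaping detection at $^8$B
energies, a possibility raised for random fields in ref.~\cite{Bykov}.
BOREXINO has since carried out the measurement, and bounds the
$\nu_e\to\bar\nu_e$ probability of the 862 keV line by $\Pe<0.14$ at
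90\% C.L. \cite{Borexino}. This is the best direct limit known to us
below the threshold. It is four thousand times weaker than the limit
$\Pe<3.5\times10^{-5}$ set by KamLAND above 8.3 MeV \cite{KamLAND}.

Theory has closed this gap only for particular fields. With the measured
mixing angles a smooth, non-twisting field gives no resonance
\cite{Friedland,Bakhti} and a very small yield at low energies
\cite{AM}. The random field of the convective zone can be much more
efficient. It has been studied in definite models, such as cells of fixed
size, flux ropes or a Kolmogorov-type power law \cite{Miranda,Friedland}.
As stressed in ref.~\cite{Miranda}, a neutrino responds to a single
Fourier harmonic of the field along its path. The wavelength is about
30 km for $^7$Be neutrinos and about 300 km for $^8$B neutrinos. The
solar spectrum on these scales has not been measured, so it would seem
that a spectrum peaked at short wavelengths could still hide a large flux.

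Here we show that no choice of spectrum can do this, as long as the field
is isotropic up to linear distortions. The reason is geometrical. In
three dimensions such a field has wave fronts in every direction, and
those which the neutrino crosses at a grazing angle appear to it as long
waves. A field which converts soft neutrinos must therefore convert hard
ones too. We turn this into an inequality between the two probabilities,
find its best constant at lowest order, and then extend it to all orders
in the conversion rates.

We consider three Majorana neutrinos of energy $\omega$ which cross the
convective zone radially, from $z=0$ to $z=L\simeq2\times10^{10}$ cm. In
the mass basis their amplitudes obey
\begin{equation}
\label{evol}
i\frac{d\nu_i}{dz}=\frac{m_i^2}{2\omega}\nu_i+B_+\sum_j\mu_{ij}\bar\nu_j ,
\qquad
i\frac{d\bar\nu_j}{dz}=\frac{m_j^2}{2\omega}\bar\nu_j
+B_-\sum_i\mu_{ij}^*\nu_i ,
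\end{equation}
where $B_\pm=B_x\pm iB_y$ and $\mu_{ij}=-\mu_{ji}$ is an arbitrary complex
matrix of transition moments. The matter potential is very small in this
region, and we return to it below. For a random field of zero mean,
averaging \eq{evol} over many oscillation lengths gives the usual rate
equations (see refs.~\cite{LB,Miranda,Friedland}) for the populations
$n_i$ of $\nu_i$ and $\bar n_j$ of $\bar\nu_j$,
\begin{equation}
\label{kin}
\frac{d\bar n_j}{dz}=\sum_iJ_{ij},\qquad
\frac{dn_i}{dz}=-\sum_jJ_{ij},\qquad
J_{ij}=\Gamma_{ij}\,(n_i-\bar n_j).
\end{equation}
The rates are $\Gamma_{ij}=|\mu_{ij}|^2F(k_{ij},z)$, with
$k_{ij}=(m_i^2-m_j^2)/2\omega$ and
\begin{equation}
\label{F}
F(k,z)=\int d\zeta\,e^{ik\zeta}
\bigl\langle B_+(z+\zeta/2)\,B_-(z-\zeta/2)\bigr\rangle .
\end{equation}
Note that $\Gamma_{ii}=0$. Coherences between different masses oscillate
away. Those between a neutrino and an anti-neutrino do not feed the
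populations, because the field enters the rates twice and each factor
reverses the lepton number. All our inequalities for random fields are
consequences of \eq{kin}, whose accuracy we estimate at the end.

The observable is the appearance probability
\begin{equation}
\label{Pe}
\Pe(\omega)=\sum_jw_j\,\bar n_j(L),\qquad
w_j=|U_{ej}|^2=(0.676,\;0.302,\;0.022),
\end{equation}
calculated with the initial conditions $\bar n_j(0)=0$ and
$n_i(0)=f_i(\omega)$. The fractions $f_i$ follow from adiabatic MSW
conversion in the core,
\[
f_1=\cos^2\theta^m_{13}\cos^2\theta^m_{12},\qquad
f_2=\cos^2\theta^m_{13}\sin^2\theta^m_{12},\qquad
f_3=\sin^2\theta^m_{13},
\]
where
$\cos2\theta^m=(\cos2\theta-x)/[(\cos2\theta-x)^2+\sin^22\theta]^{1/2}$.
Here $x=2\omega V_e\cos^2\theta_{13}/\Delta m^2_{21}$ for $\theta_{12}$,
$x=2\omega V_e/\Delta m^2_{ee}$ for $\theta_{13}$, and
$V_e=\sqrt2G_FN_e$ is taken at the production point. We use
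$\sin^2\theta_{12}=0.309$, $\sin^2\theta_{13}=0.022$,
$\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$ and
$\Delta m^2_{ee}=\pm2.45\times10^{-3}$ eV$^2$, as indicated by the
oscillation data \cite{NuFit}. From the solar model \cite{SSM} we only
need that $V_e<7.9\times10^{-12}$ eV everywhere, and that
$V_e>3\times10^{-12}$ eV where $^8$B neutrinos are made.

From now on $\omega\le1.8$ MeV is a low energy and
$8.3\le\omega'\le15$ MeV is a high one. We write $r=\omega/\omega'$,
$f_i=f_i(\omega)$ and $f_i'=f_i(\omega')$. Evaluating the above formulae
at the ends of these ranges gives, for both mass orderings,
\begin{gather}
\label{low}
0.48\le f_1\le0.68,\qquad 0.30\le f_2\le0.49,\qquad 0.021\le f_3\le0.023,\\
\label{high}
f_1'\ge0.02,\qquad f_2'\ge0.6,\qquad f_3'\ge0.0183 .
\end{gather}

Let us now find which functions $F$ are possible. Take first a
homogeneous, divergence-free field ${\bf b}$ whose statistics are
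invariant under rotations, but not necessarily under reflections. Its
spectral tensor is diagonal in the helicity basis
${\bf e}^h=(\hat{\boldsymbol\vartheta}+ih\hat{\boldsymbol\varphi})/\sqrt2$,
where $h=\pm1$ and $\vartheta,\varphi$ are the polar angles of the wave
vector ${\bf q}$. Thus \cite{turb}
\[
\langle b_a({\bf x}+{\bf y})\,b_c({\bf x})\rangle=
\int\frac{d^3q}{(2\pi)^3}\,e^{i{\bf q}\cdot{\bf y}}
\sum_hM_h(q)\,e^h_a\,e^{h*}_c ,
\]
with two arbitrary spectra $M_\pm(q)\ge0$. One has
$|e^h_x+ie^h_y|^2=(1-h\cos\vartheta)^2/2$, and the integral in \eq{F} sets
$q\cos\vartheta=-k$. Integrating over the other two components of
${\bf q}$ we get
\begin{equation}
\label{Fiso}
F_b(k)=\frac1{4\pi}\sum_h\int_{|k|}^\infty dq\,q\,M_h(q)
\Bigl(1+\frac{hk}{q}\Bigr)^2 .
\end{equation}
Projections of this kind are classical in the theory of turbulence
\cite{turb}, and are also used for axion--photon conversion \cite{axion}.
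In the variable $s=h/q$, \eq{Fiso} takes the form
\begin{equation}
\label{rep}
F(k,z)=\int K(ks)\,d\rho_z(s),\qquad
K(u)=\begin{cases}(1+u)^2,&|u|\le1,\\ 0,&|u|>1,\end{cases}
\end{equation}
where $\rho_z$ is a non-negative measure. We allow it to depend on the
depth $z$ in any way.

The form (\ref{rep}) holds well beyond isotropy. Suppose that the field is
frozen into a plasma which undergoes an arbitrary linear deformation
$\Lambda$, so that
${\bf B}({\bf x})=\Lambda{\bf b}(\Lambda^{-1}{\bf x})/\det\Lambda$. This
includes shearing by differential rotation, and stretching into ropes or
sheets of any aspect ratio and orientation. Write
$\Lambda^{-1}\hat{\bf z}=c\,{\bf n}$, with $c>0$ and $|{\bf n}|=1$. The
vectors $\Lambda^T\hat{\bf x}$ and $\Lambda^T\hat{\bf y}$ are orthogonal
to ${\bf n}$. Hence $B_+(z)=\alpha\,b_+(cz)+\beta\,b_-(cz)$ for some
constants $\alpha$ and $\beta$, where $b_\pm$ now denote the circular
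components about ${\bf n}$ on the line along ${\bf n}$. Rotations about
this line change the phase of $b_+$, so $\langle b_+b_+\rangle=0$ and
\begin{equation}
F_B(k)=c^{-1}\bigl[\,|\alpha|^2F_b(k/c)+|\beta|^2F_b(-k/c)\bigr].
\end{equation}
This is again of the form (\ref{rep}), with $s$ replaced by $\pm s/c$.
Finally, when uncorrelated fields are superposed their measures add.
Therefore \eq{rep} holds for {\em every superposition of uncorrelated,
linearly distorted isotropic fields}, each with its own spectrum, helicity,
distortion and radial profile. This is the class of fields which we assume.

Since $K(ru)\ge K(u)/4$ for $0<r\le1$, one sees at once that
$F(rk,z)\ge F(k,z)/4$. In particular the zeros of the cell model,
$F\propto k^{-2}\sin^2(kL_0/2)$ for cells of size $L_0$ \cite{Miranda},
cannot occur in this class.

To compare the two energies, let
$p_{ij}(\omega)=\int_0^L\Gamma_{ij}\,dz$ and $\rho=\int_0^L\rho_z\,dz$. For
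any non-negative weights $g_i$ we define
\begin{equation}
\label{Q}
Q(\omega;g)=\sum_{i\ne j}g_iw_j\,p_{ij}(\omega)
=\sum_{i<j}|\mu_{ij}|^2\int d\rho(s)\,
\bigl[g_iw_jK(k_{ij}s)+g_jw_iK(-k_{ij}s)\bigr].
\end{equation}
At lowest order in the rates, $\Pe(\omega)=Q(\omega;f)$ and
$\Pe(\omega')=Q(\omega';f')$. Fix a pair $i<j$ and a value of $s$, and put
$u=k_{ij}(\omega)s$, so that $k_{ij}(\omega')s=ru$. If $|u|>1$ the
integrand vanishes at the low energy. If $|u|\le1$ then also $|ru|<1$, and
both integrands are polynomials in $u$. Comparing them point by point gives
\begin{equation}
\label{sharp}
Q(\omega;f)\le C\,Q(\omega';g),\qquad
C=\max_{i<j}\;\max_{|u|\le1}\;
\frac{f_iw_j(1+u)^2+f_jw_i(1-u)^2}{g_iw_j(1+ru)^2+g_jw_i(1-ru)^2}\,.
\end{equation}
The magnetic moments and the field have dropped out of $C$. The constant is
the best possible one: it is approached by keeping only the moment
$\mu_{ij}$ of the maximizing pair and concentrating $\rho$ near the
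maximizing value of $s$, that is, by a narrow spectrum of one helicity.
Using $(1+u)^2+(1-u)^2\le4$ and $1\pm ru\ge1-r$ we also have
\begin{equation}
\label{simple}
C\le\frac{4}{(1-r)^2}\,\max_{i<j}\,
\frac{\max(f_iw_j,\,f_jw_i)}{g_iw_j+g_jw_i}\,.
\end{equation}

With $g=f'$ this settles the problem at lowest order. It is not yet enough
for a bound which is free of $\mu_{ij}$ and $B$, since a small
$\Pe(\omega')$ might conceivably result from strong conversion followed by
conversion back. We now exclude this, and prove for the full solution of
\eq{kin} our main result:
\begin{equation}
\label{main}
\mbox{if}\quad\Pe(\omega')\le3.5\times10^{-5},\qquad\mbox{then}\quad
\Pe(\omega)\le\frac{5.2}{(1-\omega/\omega')^2}\;\Pe(\omega').
\end{equation}

Consider first the high energy, and let $N(z)=\sum_j\bar n_j(z)$. By
hypothesis $N(L)\le\Pe(\omega')/w_3<1.6\times10^{-3}$. As long as all the
currents $J_{ij}$ are non-negative one has $n_i\ge f_i'-N$. If also
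$N\le0.009$, then \eq{high} gives $n_i\ge0.0093>N\ge\bar n_j$. By
continuity, no current can become negative before $N$ reaches $0.009$.

Suppose that $N$ reached this value at some point. There the three smallest
of the six populations would be the $\bar n_j$, with sum $0.009$. The rates
in \eq{kin} are the same in both directions, so the evolution matrix
between any two points is doubly stochastic, and hence an average of
permutation matrices. The sum of the three smallest populations is a
symmetric concave function, and cannot decrease under such a matrix. We
would then have $N(L)\ge0.009$, which is a contradiction. Thus
$J_{ij}\ge0$ along the whole path, and every $\bar n_j$ is non-decreasing.

It follows from \eq{Pe} that $N\le\Pe(\omega')/w_3$ and
$\bar n_1+\bar n_2\le\Pe(\omega')/w_2$ at all $z$. The state $\nu_3$ feeds
only $\bar\nu_1$ and $\bar\nu_2$. Therefore, for $j\ne i$,
\[
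n_1-\bar n_j\ge0,\qquad
n_2-\bar n_j\ge f_2'-\frac{2\Pe(\omega')}{w_3}\ge0.59,\qquad
n_3-\bar n_j\ge f_3'-\frac{2\Pe(\omega')}{w_2}\ge0.018 .
\]
Inserting these in \eq{kin} and integrating, we obtain
$\Pe(\omega')\ge Q(\omega';g)$ with $g=(0,\,0.59,\,0.018)$. For these
weights and the ranges (\ref{low}), the fraction in \eq{simple} is at most
$0.84$, $1.28$ and $0.59$ for the pairs $12$, $13$ and $23$, respectively.
Since $r\le1.8/8.3$, this gives
\begin{equation}
\label{Qbound}
Q(\omega;f)\le\frac{5.2}{(1-r)^2}\,\Pe(\omega')<3\times10^{-4}.
\end{equation}

Consider next the low energy. As long as $n_i>\bar n_j$ for all $i\ne j$,
one has $n_i\le f_i$ and $0\le J_{ij}\le\Gamma_{ij}f_i$, so that
$\sum_jw_j\bar n_j\le Q(\omega;f)<3\times10^{-4}$. This implies $N<0.014$
and $\bar n_1+\bar n_2<0.001$. By \eq{low} we then have
$n_{1,2}>0.28>N$ and $n_3>0.02>\bar n_{1,2}$. The inequalities
$n_i>\bar n_j$ thus hold with a finite margin, and by continuity they
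persist up to $z=L$. Hence $\Pe(\omega)\le Q(\omega;f)$, which together with
\eq{Qbound} proves \eq{main}.

Little has been lost in these steps. For the $^7$Be line and $\omega'=10$
MeV the constant in \eq{main} is $6.2$. With the typical values $f_1=0.61$,
$f_1'=0.08$ and $f_3'=0.025$ (normal ordering), the pair $13$ at $u=1$
already gives the ratio $3.3$ in \eq{sharp}. The constant therefore cannot
be lowered by a factor of two.

We can now apply the high-energy data. The KamLAND limit
$3.5\times10^{-5}$ (90\% C.L.) refers to an undistorted $^8$B spectrum
above 8.3 MeV \cite{KamLAND}, practically all of which lies below 15 MeV.
Suppose that
$\Pe(\omega)>5.2\times3.5\times10^{-5}/(1-\omega/8.3\,{\rm MeV})^2$ at some
low energy. By \eq{main}, $\Pe(\omega')$ would exceed $3.5\times10^{-5}$ at
{\em every} $\omega'$ between 8.3 and 15 MeV. The $\bar\nu_e$ flux would
then lie above the excluded one throughout this range, so we need no
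assumption about its shape. The resulting limits are given in table
\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
 & $pp$ & $^7$Be & $pep$ & any, including CNO\\
\hline
$\omega$ (MeV) & $\le0.42$ & $0.862$ & $1.442$ & $\le1.8$\\
constant in \eq{main} & $5.8$ & $6.5$ & $7.7$ & $8.5$\\
limit on $\Pe$ & $2.1\times10^{-4}$ & $2.3\times10^{-4}$ &
$2.7\times10^{-4}$ & $3.0\times10^{-4}$\\
\hline
\end{tabular}
\caption{Upper limits on the low-energy $\bar\nu_e$ appearance probability
implied by KamLAND, for random fields of the class described in the text.
The constant is evaluated at $\omega'=8.3$ MeV.}
\label{tab}
\end{table}

One can see that the $^7$Be limit is 600 times stronger than the one
obtained from the recoil spectrum \cite{Borexino}, and that the continuous
spectra are covered at each energy separately. The total anti-neutrino
fraction, including $\bar\nu_\mu$ and $\bar\nu_\tau$, is at most
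$\Pe/w_3<1.4\%$. Any future improvement at high energies lowers all these
numbers in proportion.

When something is known about the moments and the magnetic energy, the same
representation gives a second bound, again for any spectrum. Since
$\int K(u)\,du=8/3$, \eq{rep} implies
$\langle B_\perp^2\rangle=\int F\,dk/2\pi=(4/3\pi)\int d\rho_z/|s|$. The
bracket in \eq{Q} with $g=f$ vanishes unless $|k_{ij}s|\le1$, and so it is
at most $4\max(f_iw_j,f_jw_i)/|k_{ij}s|$. Therefore
\begin{equation}
\label{energy}
Q(\omega;f)\le3\pi\sum_{i<j}\frac{|\mu_{ij}|^2}{|k_{ij}|}\,
\max(f_iw_j,\,f_jw_i)\int_0^L\langle B_\perp^2\rangle\,dz .
\end{equation}
Equality is approached for a single moment and a narrow helical spectrum at
$q=|k_{ij}|$. As shown above, $\Pe(\omega)\le Q(\omega;f)$ whenever the
latter is below $3\times10^{-4}$. For the $^7$Be line, where $f_1\ge0.59$
and $f_2\le0.39$, we find in this range
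\begin{equation}
\Pe<2\times10^{-7}
\Bigl(\frac{\mu}{10^{-12}\mu_B}\Bigr)^2\Bigl(\frac{B}{10\,{\rm kG}}\Bigr)^2 ,
\end{equation}
where $\mu^2=\sum_{i<j}|\mu_{ij}|^2$ and $B$ is the r.m.s.\ transverse field
over the convective zone. This improves on table \ref{tab} for
$\mu B\lesssim3\times10^{-7}\mu_B$\,G.

The rate equations are themselves an approximation, which requires
$\mu B\ll|k_{ij}|$ and slowly varying statistics. The following are
estimates of its accuracy, and are not part of the proof. For a field
$a(z){\bf b}$, with a profile $a$ vanishing at both ends, the exact mean
probability at lowest order is
$\int F_b(k')\,|\hat\chi(k-k')|^2\,dk'/2\pi$. Here $\hat\chi$ is the Fourier
transform of the product $\chi$ of $\mu_{ij}$, $a(z)$ and the phase factor
due to matter. In \eq{kin}, $|\hat\chi|^2$ is treated as a
$\delta$-function. By Parseval's identity, at most a fraction
$(\epsilon kH)^{-2}$ of its weight lies at $|k'-k|>\epsilon|k|$, where
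$H^2=\int|\chi|^2dz/\int|\chi'|^2dz$. For $H\simeq0.05R_\odot$ one has
$|k|H>400$ at all our energies, so this smearing changes the constants by a
few per cent. Through the tails, the large-scale field at $|k'|<|k|/2$ adds
at most $4\langle b_\perp^2\rangle(\int|\chi'|dz)^2/k^2$, which is of order
$10^2(\mu B/k)^2$.

The matter potential in the convective zone, $V_e\lesssim1.3\times10^{-14}$
eV, is less than 1\% of every $|k_{ij}|$ and mixes the $\mu_{ij}$ at that
level. It also opens the channels $\nu_i\to\bar\nu_i$, with an amplitude of
order $(\mu B/k)\int V_e\,dz\simeq4\mu B/k$ or less. For
$\mu B\le10^{-6}\mu_B$\,G these additive terms amount to no more than about
$10^{-5}$ below 1.8 MeV. Matter effects in the Earth change the $w_j$ by a
few per cent at most. None of this alters table \ref{tab} appreciably.

Our limits concern the random part of the field. A regular field is
uncorrelated with it, and at lowest order adds a non-negative term to
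$\Pe(\omega')$, so it cannot weaken them. Its own yield must be added
separately. For a smooth, non-twisting field this was found in
ref.~\cite{AM} to be about
$10^{-13}\,[\mu_{12}B_\perp/(10^{-12}\mu_B\cdot10\,{\rm kG})]^2$ at 1 MeV,
with $B_\perp$ taken at the production point. Moderate departures from our
class are also harmless. If the spectral tensor lies between $\Phi_0$ and
$A\Phi_0$ for some $\Phi_0$ in the class, then $F_0\le F\le AF_0$, and
\eq{sharp} holds with $C$ replaced by $AC$. We do not cover arbitrary
anisotropy, such as purely Alfv\'enic fluctuations about a fixed guide
field, nor other sources of lepton number violation. Unlike ours, the
BOREXINO limit does not depend on the conversion mechanism.

Some condition on the geometry is in fact unavoidable. Keep only
$\mu_{12}$, and take the helical field $B_+=B_0e^{i\kappa z}$ in a layer of
thickness $\ell$. Then \eq{evol} splits into two-level systems, and the
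exact $\nu_i\to\bar\nu_j$ probability for $ij=12,21$ is
\begin{equation}
\frac{\Omega^2}{\Omega^2+\delta_{ij}^2/4}\,
\sin^2\Bigl(\ell\sqrt{\Omega^2+\delta_{ij}^2/4}\Bigr),\qquad
\Omega=|\mu_{12}|B_0,\quad\delta_{ij}=k_{ij}+\kappa .
\end{equation}
Tune $\kappa$ to the value of $k_{21}$ at the $^7$Be line, a pitch of 28.5
km, and choose $\Omega\ell=1$ and $\kappa\ell=400$. At the line
$\delta_{12}=0$, so $\Pe\ge f_1w_2\sin^21>0.12$. Above 8.3 MeV one has
$|\delta_{ij}|\ge\kappa(1-r)$, so
$\Pe\le4w_1\Omega^2/[\kappa(1-r)]^2<2.2\times10^{-5}$. The scenario of
ref.~\cite{SPV} can thus be realized with the measured oscillation
parameters. This example, however, needs a field which winds coherently for
some sixty turns, with $|\mu_{12}|B_0\simeq2\times10^{-5}\mu_B$\,G, and we do
not suggest that the Sun contains one.

We conclude that solar turbulence which is isotropic, up to arbitrary
shearing and stretching, cannot hide anti-neutrinos below the inverse beta
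decay threshold. Whatever its spectrum, the high-energy data already keep
their $\bar\nu_e$ fraction below $3\times10^{-4}$. A $\bar\nu_e$ signal found
well above this level in a recoil spectrum would point either to a strongly
anisotropic or ordered field in the Sun, or to a source of lepton number
violation other than the magnetic moments of the three known neutrinos.

\end{document}
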